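\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\JW}{{}^{J}W}
\newcommand{\wo}{w_{\circ}}
\newcommand{\af}{\mathbf a}
\newcommand{\uN}{\underline N}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\evac}{\operatorname{evac}}
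\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\operatorname{id}}

\title{Richardson components of Springer fibers in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a sum of simple root vectors in any semisimple Lie algebra, we determine which components of its Springer fiber are Richardson varieties. They are indexed by the elements of one Kazhdan--Lusztig cell at which a length inequality is tight. We prove that they are smooth, that they occur only for special nilpotent orbits, and that their classes are given by Kazhdan--Lusztig basis elements. The classification and the smoothness extend theorems of Karp--Precup from type $A$.
\end{abstract}

\maketitle

Fix a connected semisimple complex group $G$, opposite Borel subgroups $B,B^-$, and the maximal torus $T=B\cap B^-$. Write $\mf g,\mf b,\mf t$ for the Lie algebras of $G,B,T$. Let $(W,S)$ be the Weyl group, with longest element $\wo$, and for $s\in S$ choose a root vector $e_s$ for the simple root $\alpha_s$. This article concerns the varieties that belong to both of the following families in $G/B$.
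\begin{enumerate}
\item For $J\subseteq S$, the nilpotent element $e_J=\sum_{s\in J}e_s$ has a \emph{Springer fiber}
\[
\mc B_J=\{gB\in G/B \mid \Ad(g^{-1})e_J\in\mf b\}.
\]
The $e_J$ represent the nilpotent orbits that are regular in a Levi subalgebra, which in type $A$ is all of them. The irreducible components of $\mc B_J$ have a common dimension $d_J$, and they can be singular. We refer to \cite{Spa82} for background.
\item For $v\le w$ in Bruhat order, the \emph{Richardson variety}
\[
X_v^w=\overline{BwB/B}\cap\overline{B^-vB/B}
\]
is irreducible of dimension $\ell(w)-\ell(v)$. Its $T$-fixed points are indexed by the interval $[v,w]$, and the Schubert coefficients of its homology class are structure constants of $H^\bullet(G/B)$.
\end{enumerate}
Call a component of $\mc B_J$ a \emph{Richardson component} if it equals some $X_v^w$. By a theorem of Lusztig \cite{Lus21}, the Richardson components correspond to the $d_J$-dimensional cells of the totally nonnegative Springer fiber.

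In type $A$, with $e_J$ a Jordan matrix whose blocks weakly decrease in size, Karp and Precup \cite{KP25} classified the Richardson components by a family of standard Young tableaux and proved that they are smooth. Their family includes the components studied by G\"uemes \cite{Gu89} and by Graham--Zierau \cite{GZ11}. Spink and Tewari \cite{ST25} then found positive rules for the Schubert expansions of these components, together with a second proof of smoothness. These arguments use tableaux and one-line notation, and to our knowledge the classification and smoothness problems have remained open in the other Lie types. We solve both, for every $G$ and every $J$.

Let $w_J$ be the longest element of the subgroup generated by $J$, and let $\mc C_J$ be the Kazhdan--Lusztig right cell of $w_J\wo$. Mathas \cite{Mat96} and Lusztig \cite{Lus15} constructed an involution $w\mapsto w^\star$ of each right cell, which generalizes evacuation. For $w\in\mc C_J$ put
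\[
\check w=w_J\,w^\star\,\wo .
\]

\begin{thm}\label{th:main}
Let $J\subseteq S$.
\begin{enumerate}
\item If the orbit of $e_J$ is not special, then $\mc B_J$ has no Richardson component.
\item If the orbit of $e_J$ is special, then every $w\in\mc C_J$ satisfies $\check w\le w$ and
\[
\ell(w)-\ell(\check w)\ge d_J .
\]
The Richardson components of $\mc B_J$ are exactly the varieties $X^w_{\check w}$ for which equality holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:smooth}
In every Lie type, every Richardson component of $\mc B_J$ is smooth.
\end{thm}

Theorem~\ref{th:class} gives the homology classes of these components. A single linear map, independent of the component, sends the antispherical Kazhdan--Lusztig basis element of $w$ to $[X^w_{\check w}]$. The resulting formula for the Schubert coefficients has signs, so it does not replace the type $A$ rules of \cite{ST25}.

The approach is to isolate the Bruhat intervals that consist entirely of minimal coset representatives, which we call \emph{$J$-minimal}, and to study them from two sides.
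\begin{enumerate}
\item On the algebraic side, $[v,w]$ is $J$-minimal precisely when an antispherical Kazhdan--Lusztig polynomial has degree $\ell(w)-\ell(v)$. Lusztig's $\af$-function bounds this degree, and the action of $\wo$ on the cell $\mc C_J$ locates the pairs that attain the bound.
\item On the geometric side, $[v,w]$ is $J$-minimal precisely when $X_v^w\subseteq\mc B_J$. The tangent spaces of $X_v^w$ at $vB$ and $wB$ can then be bounded by counting Jordan blocks of $\ad e_J$.
\end{enumerate}

Both parts of Theorem~\ref{th:main} reflect behavior that is absent from type $A$, where every $\mc B_J$ has a Richardson component. We show that one exists whenever $e_J$ lies in a Richardson orbit, and we give examples showing that this condition is not necessary and that being special is not sufficient.

\smallskip

\noindent\textbf{Outline:}
Section~\ref{sec:background} fixes notation and states what we use about cells. Section~\ref{sec:minimal} bounds the length of $J$-minimal intervals and classifies the intervals that attain the bound. Section~\ref{sec:springer} transfers this to Springer fibers and proves Theorem~\ref{th:main}. Smoothness and homology classes are treated in Section~\ref{sec:geometry}. Section~\ref{sec:misc} works out two families of examples and lists some remaining questions.

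\section{Combinatorial background}\label{sec:background}

Our references for Coxeter groups and Hecke algebras are \cite{BB05,Lus03}.

\subsection{Bruhat order and parabolic quotients}

The \emph{length} of an interval $[v,w]$ is $\ell(w)-\ell(v)$. We use the lifting property in the following form, along with its mirror image for left multiplication. If $r\in S$ and $wr<w$, then for all $y\in W$
\begin{equation}\label{eq:lifting}
y\le w\iff yr\le w\iff \min(y,yr)\le wr .
\end{equation}

Let $W_J$ be the subgroup generated by $J$, and let
\[
\JW=\{x\in W\mid sx>x\text{ for all }s\in J\}.
\]
Then $\ell(zx)=\ell(z)+\ell(x)$ for $z\in W_J$ and $x\in\JW$. For $x\in \JW$ and $r\in S$, Deodhar's lemma says that either $xr\in\JW$ or $xr=sx$ for some $s\in J$.

The longest element of $\JW$ is $m_J=w_J\wo$. Every $x\in\JW$ is a prefix of it, in the sense that
\begin{equation}\label{eq:prefix}
\ell(m_J)=\ell(x)+\ell(x^{-1}m_J).
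\end{equation}
The map $x\mapsto x^\dagger=w_Jx\wo$ is an order-reversing involution of $\JW$, and $\ell(x^\dagger)=\ell(m_J)-\ell(x)$. In this notation $\check w=(w^\star)^\dagger$.

\subsection{Kazhdan--Lusztig cells}

We follow the normalization of \cite{Soe97}. The Hecke algebra $\mc H$ over $\ZZ[t,t^{-1}]$ has standard basis $H_x$, with $(H_s-t^{-1})(H_s+t)=0$ for $s\in S$. Its bar involution is given by $\bar t=t^{-1}$ and $\overline{H_x}=H_{x^{-1}}^{-1}$. The Kazhdan--Lusztig basis \cite{KL79} consists of the bar-invariant elements
\[
C_w=\sum_{x\le w}t^{\ell(w)-\ell(x)}P_{x,w}(t^{-2})\,H_x\ \in\ H_w+\sum_{x<w}t\ZZ[t]\,H_x .
\]
Here $P_{x,w}(0)=1$ for $x\le w$, and we set $P_{x,w}=0$ otherwise.

The preorder $\le_R$ is generated by declaring $y\le_R w$ when $C_y$ occurs in $C_wH$ for some $H\in\mc H$. Its equivalence classes are the \emph{right cells}, and we write $\sim_R$ for the equivalence. If $wr>w$ then $wr\le_R w$. Elements of a right cell have the same left descents, and $w\mapsto w\wo$ permutes the right cells.

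Write $C_xC_y=\sum_z g_{x,y}^z\,C_z$. Lusztig defines $\af(z)$ as the largest degree in $t$ of any $g^z_{x,y}$.

\begin{fact}[{\cite[Chapters 13--15]{Lus03}}]\label{fact:a}
The function $\af$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $y\le_R w$ then $\af(y)\ge\af(w)$, with equality if and only if $y\sim_R w$.
\item If $g_{x,y}^z$ has degree $\af(z)$, then $x\sim_R z$.
\item We have $\af(w_J)=\ell(w_J)$.
\end{enumerate}
\end{fact}

\begin{fact}[{Mathas \cite{Mat96}, Lusztig \cite{Lus15}}]\label{fact:star}
There is an involution $w\mapsto w^\star$ of $W$, preserving each right cell, such that
\[
C_wH_{\wo}\equiv\pm\,t^{\af(w\wo)-\af(w)}\,C_{w^\star}
\]
modulo the span of the $C_y$ with $\af(y)>\af(w)$.
\end{fact}

Set $a_J=\af(m_J)$. By \eqref{eq:prefix} we have $m_J\le_R x$ for all $x\in\JW$, and the right cell $\mc C_J$ of $m_J$ lies in $\JW$ because left descents are constant on it. Fact~\ref{fact:a}(i) therefore gives
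\begin{equation}\label{eq:cell}
\af(x)\le a_J\ \text{ for all }x\in\JW,\qquad \mc C_J=\{x\in\JW\mid\af(x)=a_J\}.
\end{equation}

\subsection{The antispherical module}

Let $\mc H_J$ be the subalgebra generated by the $H_s$ with $s\in J$, and let each such $H_s$ act on $\ZZ[t,t^{-1}]$ by $-t$. The \emph{antispherical module} is the right $\mc H$-module
\[
\mc N=\ZZ[t,t^{-1}]\otimes_{\mc H_J}\mc H ;
\]
see \cite[\S3]{Soe97}. It inherits a bar involution from $\mc H$, and it has a basis $N_x=1\otimes H_x$ indexed by $x\in\JW$. For $r\in S$,
\begin{equation}\label{eq:action}
N_xH_r=\begin{cases}
N_{xr}& \text{if } xr>x \text{ and } xr\in\JW,\\
N_{xr}+(t^{-1}-t)N_x&\text{if } xr<x,\\
-tN_x&\text{if } xr\notin\JW.
\end{cases}
\end{equation}
We have $1\otimes C_w=0$ for $w\notin\JW$. For $w\in\JW$ we write $\uN_w=1\otimes C_w=\sum_{x\in\JW}n_{x,w}N_x$, so that
\begin{equation}\label{eq:n}
n_{x,w}=t^{\ell(w)-\ell(x)}\sum_{z\in W_J}(-1)^{\ell(z)}P_{zx,w}(t^{-2}).
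\end{equation}
Thus $n_{x,w}=0$ unless $x\le w$, and $\deg n_{x,w}\le\ell(w)-\ell(x)$. Moreover $n_{w,w}=1$, and $n_{x,w}\in t\ZZ[t]$ for $x\ne w$.

\section{Minimal intervals}\label{sec:minimal}

\begin{defn}
A Bruhat interval $[v,w]$ of $W$ is \emph{$J$-minimal} if all of its elements lie in $\JW$.
\end{defn}

It is not enough for the two endpoints to lie in $\JW$.

\begin{eg}\label{eg:chain}
Let $W$ be of type $C_2$ and $J=\{s_1\}$. Then $\JW$ is the chain $\id<s_2<s_2s_1<s_2s_1s_2$. An interval of length two in $W$ has four elements, so the $J$-minimal intervals of positive length are the three covers in this chain.
\end{eg}

The goal of this section is Theorem~\ref{th:intervals}, which identifies the $J$-minimal intervals of length $a_J$ and shows that there are no longer ones.

\subsection{Minimal intervals and leading coefficients}

\begin{lem}\label{le:minimal}
For $v\le w$, the interval $[v,w]$ is $J$-minimal if and only if $sv\not\le w$ for all $s\in J$.
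\end{lem}
\begin{proof}
Suppose some $x\in[v,w]$ has $sx<x$ with $s\in J$. The mirror image of \eqref{eq:lifting} gives $sv\le x\le w$. Conversely, suppose $sv\le w$ with $s\in J$. Then the larger of $v$ and $sv$ lies in $[v,w]$ and not in $\JW$.
\end{proof}

The next lemma also follows from the known fact that $[\id,w]$ meets each coset $W_Jx$ in an interval; see \cite{Mar18}. We give a direct argument.

\begin{lem}\label{le:leading}
Let $v\le w$ be elements of $\JW$. The coefficient of $t^{\ell(w)-\ell(v)}$ in $n_{v,w}$ equals $1$ if $[v,w]$ is $J$-minimal, and $0$ otherwise.
\end{lem}
\begin{proof}
For $x\in\JW$ and $y\in W$, let $I(x,y)=\{z\in W_J\mid zx\le y\}$. By \eqref{eq:n}, the coefficient in question is the sum of $(-1)^{\ell(z)}$ over $z\in I(v,w)$. The set $I(v,w)$ is a lower order ideal of $W_J$ containing $\id$. By Lemma~\ref{le:minimal}, it equals $\{\id\}$ exactly when $[v,w]$ is $J$-minimal.

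It thus suffices to show that the signed sum over $I(x,y)$ vanishes unless $I(x,y)=\{\id\}$. We induct on $\ell(y)$, the case $y=\id$ being clear. Choose $r\in S$ with $yr<y$.

If $xr=sx$ with $s\in J$, then $I(x,y)$ is stable under $z\mapsto zs$ by \eqref{eq:lifting}, and the signed sum is zero. Otherwise $xr\in\JW$. Put $x'=\min(x,xr)$. For $z\in W_J$ we have $\min(zx,zxr)=zx'$, since lengths add. Now \eqref{eq:lifting} gives $I(x,y)=I(x',yr)$, and induction applies.
\end{proof}

\subsection{A degree bound and a symmetry}

The $n_{x,w}$ are graded decomposition numbers of parabolic Verma modules. From that viewpoint, the next two propositions are Hecke algebra counterparts of Irving's results on Loewy lengths and self-dual projective modules \cite{Irv85,Irv90}; see also \cite{MS08}. We derive the forms we need from Facts~\ref{fact:a} and~\ref{fact:star}.

\begin{prop}\label{pr:bound}
For $x,w\in\JW$ we have $\deg n_{x,w}\le a_J$. If equality holds, then $w\in\mc C_J$.
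\end{prop}
\begin{proof}
Let $(\cdot,\cdot)$ be the $\ZZ[t,t^{-1}]$-bilinear form on $\mc N$ for which the $N_x$ are orthonormal. By \eqref{eq:action} each $H_r$ is self-adjoint, so the adjoint of $H_u^{-1}$ is $H_{u^{-1}}^{-1}=\overline{H_u}$.

Put $m=m_J$ and $u=x^{-1}m$. By \eqref{eq:prefix} we have $N_x=N_mH_u^{-1}$, and hence
\[
n_{x,w}=(\uN_w,N_mH_u^{-1})=(\uN_w\overline{H_u},N_m).
\]
Since $m$ is the maximum of $\JW$, the pairing $(\uN_y,N_m)$ is $1$ for $y=m$ and $0$ for all other $y\in\JW$. So $n_{x,w}$ is the coefficient of $C_m$ in $C_w\overline{H_u}$.

We can write $\overline{H_u}=C_u+\sum_{y<u}f_yC_y$ with $f_y\in t^{-1}\ZZ[t^{-1}]$. This gives
\[
n_{x,w}=g^m_{w,u}+\sum_{y<u}f_y\,g^m_{w,y}.
\]
The first term has degree at most $\af(m)=a_J$, and the others have degree less than $a_J$. If $n_{x,w}$ has degree $a_J$ then so does $g^m_{w,u}$, and Fact~\ref{fact:a}(ii) gives $w\sim_R m$.
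\end{proof}

\begin{prop}\label{pr:symmetry}
For $w\in\mc C_J$ and $x\in\JW$,
\[
n_{x,w}(t)=\pm\,t^{a_J}\,n_{x^\dagger,w^\star}(t^{-1}).
\]
\end{prop}
\begin{proof}
We compute $\uN_wH_{\wo}$ in two ways. Since $w\sim_R m_J$, we have $w\wo\sim_R w_J$, so $\af(w\wo)=\ell(w_J)$. By \eqref{eq:cell}, any $y$ with $\af(y)>a_J$ lies outside $\JW$, and so $1\otimes C_y=0$. Fact~\ref{fact:star} therefore yields the exact identity
\[
\uN_wH_{\wo}=\pm\,t^{\ell(w_J)-a_J}\,\uN_{w^\star}.
\]
On the other hand, lengths add in both factorizations $\wo=x^{-1}\cdot x\wo$ and $x\wo=w_J\cdot x^\dagger$. Hence
\[
\overline{N_x}\,H_{\wo}=1\otimes H_{x^{-1}}^{-1}H_{\wo}=1\otimes H_{x\wo}=(-t)^{\ell(w_J)}N_{x^\dagger}.
\]
As $\uN_w$ is bar-invariant, it follows that
\[
\uN_wH_{\wo}=(-t)^{\ell(w_J)}\sum_{x\in\JW}n_{x,w}(t^{-1})\,N_{x^\dagger}.
\]
Compare the coefficients of $N_{x^\dagger}$ and replace $t$ by $t^{-1}$.
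\end{proof}

\subsection{Minimal intervals of length $a_J$}

\begin{thm}\label{th:intervals}
Let $J\subseteq S$.
\begin{enumerate}
\item Every $J$-minimal interval has length at most $a_J$.
\item Every $w\in\mc C_J$ satisfies $\check w\le w$ and $\ell(w)-\ell(\check w)\ge a_J$.
\item The $J$-minimal intervals of length $a_J$ are exactly the intervals $[\check w,w]$ with $w\in\mc C_J$ and $\ell(w)-\ell(\check w)=a_J$.
\end{enumerate}
\end{thm}
\begin{proof}
If $[v,w]$ is $J$-minimal, then $n_{v,w}$ has degree $\ell(w)-\ell(v)$ by Lemma~\ref{le:leading}. Part (1) now follows from Proposition~\ref{pr:bound}.

For $w\in\mc C_J$ we have $\check w^\dagger=w^\star$, so Proposition~\ref{pr:symmetry} gives $n_{\check w,w}=\pm t^{a_J}$. This proves (2), by the remarks following \eqref{eq:n}. If equality holds in (2), then $[\check w,w]$ is $J$-minimal by Lemma~\ref{le:leading}.

Conversely, let $[v,w]$ be $J$-minimal of length $a_J$. Then $n_{v,w}$ has degree $a_J$, so $w\in\mc C_J$ by Proposition~\ref{pr:bound}. By Proposition~\ref{pr:symmetry}, the polynomial $n_{v^\dagger,w^\star}$ has nonzero constant term. This forces $v^\dagger=w^\star$, that is, $v=\check w$.
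\end{proof}

Since $\ell(\check w)=\ell(m_J)-\ell(w^\star)$, the equality in part (3) can be written as
\begin{equation}\label{eq:criterion}
\ell(w)+\ell(w^\star)=\ell(m_J)+a_J .
\end{equation}
In particular, the set of $w\in\mc C_J$ that satisfy it is stable under $w\mapsto w^\star$.

\begin{cor}\label{co:KL}
If $[v,w]$ is $J$-minimal of length $a_J$, then
\[
\uN_w=\sum_{x\in[v,w]}t^{\ell(w)-\ell(x)}N_x .
\]
\end{cor}
\begin{proof}
By Theorem~\ref{th:intervals} we have $w\in\mc C_J$ and $w^\star=v^\dagger$. If $n_{x,w}\neq0$, then $x\le w$, and Proposition~\ref{pr:symmetry} gives $x^\dagger\le v^\dagger$. So $x\in[v,w]$.

Now let $x\in[v,w]$. The interval $[x,w]$ is $J$-minimal, so $n_{x,w}$ has leading term $t^{\ell(w)-\ell(x)}$. Also $n_{x^\dagger,v^\dagger}$ has degree at most $\ell(x)-\ell(v)$. By Proposition~\ref{pr:symmetry}, every term of $n_{x,w}$ has degree at least $a_J-\ell(x)+\ell(v)=\ell(w)-\ell(x)$.
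\end{proof}

\begin{eg}
In Example~\ref{eg:chain} we have $a_J=1$ and $\mc C_J=\{s_2,\,s_2s_1,\,s_2s_1s_2\}$. The involution $\star$ exchanges $s_2$ with $s_2s_1s_2$ and fixes $s_2s_1$. All three elements satisfy \eqref{eq:criterion}, and they are the tops of the three covers found there.
\end{eg}

\begin{rem}\label{re:typeA}
We explain how the pairs $(v_T,w_T)$ of Karp--Precup arise, using their description in \cite[\S4]{ST25}. Let $W=S_n$, and let $J$ have consecutive blocks of sizes $\lambda_1\ge\lambda_2\ge\cdots$. For a standard tableau $T$ of shape $\lambda$, the permutation $w_T$ is defined by requiring $\wo w_T^{-1}\wo$ to be the row reading word of $T$.

The $w_T$ share one insertion tableau, and $w_T$ has recording tableau $\evac T$. They therefore form a right cell, which is $\mc C_J$ by \eqref{eq:cell}. The involution $\star$ evacuates recording tableaux \cite{Mat96,Ste96}, so $w_T^\star=w_{\evac T}$. It follows that $\check w_T^{-1}$ lists the rows of $\evac T$ from top to bottom, which is the definition of $v_T^{-1}$.
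\end{rem}

\section{Minimal intervals and Springer fibers}\label{sec:springer}

For the rest of the article we abbreviate $e=e_J$. Let $P=LU$ and $P^-=LU^-$ be the opposite parabolic subgroups attached to $J$, with $B\subseteq P$ and $T\subseteq L$. Write $\mf l,\mf u,\mf u^-$ for the Lie algebras of $L,U,U^-$, and let $Z$ be the connected center of $L$. We put $\mf b_x=\Ad(x)\mf b$. A superscript $e$ denotes the kernel of $\ad e$.

We write $\mathring X^w=BwB/B$ and $\mathring X_v=B^-vB/B$ for the Schubert cells, and $X^w$ and $X_v$ for their closures.

\subsection{Nilpotent orbits}

The element $e$ is regular nilpotent in $\mf l$. So $\dim\mf l^e=\rk G$, and $\mf b\cap\mf l$ is the only Borel subalgebra of $\mf l$ containing $e$. The $\ad e$-modules $\mf u$ and $\mf u^-$ are dual. The dimension formula for Springer fibers \cite{Spa82} thus reads
\begin{equation}\label{eq:dim}
d_J=\ell(\wo)-\tfrac12\dim (G\cdot e)=\tfrac12(\dim\mf g^e-\rk G)=\dim\mf u^e=\dim(\mf u^-)^e .
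\end{equation}

The \emph{Richardson orbit} of a parabolic subgroup is the nilpotent orbit that meets its nilradical densely. Its dimension is twice that of the nilradical.

\begin{fact}[{\cite{Spa82,Lus84,BV85}; see also \cite{CM93}}]\label{fact:special}
There is an order-reversing map $D$ on nilpotent orbits, whose image is the set of special orbits, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every orbit $\mc O$ lies in the closure of $D^2(\mc O)$, and $D^2(\mc O)=\mc O$ if and only if $\mc O$ is special.
\item The orbit $D(G\cdot e_J)$ is the Richardson orbit of $P$.
\end{enumerate}
Furthermore, the two-sided cells of $W$ are in bijection with the special orbits. If $\mc O(w)$ is the orbit attached to the cell of $w$, then
\[
\af(w)=\ell(\wo)-\tfrac12\dim\mc O(w),\qquad \mc O(w\wo)=D(\mc O(w)),
\]
and $\mc O(w_J)$ is the Richardson orbit of $P$.
\end{fact}

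\begin{lem}\label{le:ad}
We have $a_J\le d_J$, with equality if and only if the orbit of $e$ is special.
\end{lem}
\begin{proof}
Fact~\ref{fact:special} gives $\mc O(m_J)=D(\mc O(w_J))=D^2(G\cdot e)$. The closure of this orbit contains $G\cdot e$, and the two orbits coincide exactly when $G\cdot e$ is special. Now compare dimensions using \eqref{eq:dim}.
\end{proof}

We also need to know how $\mc B_J$ meets the orbits of $P$ and $P^-$.

\begin{lem}\label{le:cells}
The $Z$-fixed points of $\mc B_J$ are the points $xB$ with $x\in\JW$. For such $x$,
\[
\mc B_J\cap PxB/B\subseteq UxB/B\qquad\text{and}\qquad\mc B_J\cap P^-xB/B\subseteq U^-xB/B .
\]
\end{lem}
\begin{proof}
The fixed locus of $Z$ on $G/B$ is the union of the orbits $LxB/B$ with $x\in\JW$. For such $x$ we have $\mf b_x\cap\mf l=\mf b\cap\mf l$. So for $l\in L$, the point $lxB$ lies in $\mc B_J$ if and only if $e\in\Ad(l)(\mf b\cap\mf l)$. By regularity this means $l\in B\cap L$, or equivalently $lxB=xB$. This proves the first claim.

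Now suppose $ulxB\in\mc B_J$ with $u\in U$ and $l\in L$. Some one-parameter subgroup of $Z$ contracts $U$ to the identity under conjugation. Since $\mc B_J$ is closed and $Z$-stable, it contains the limit point $lxB$. Hence $lxB=xB$ and $ulxB\in UxB/B$. The inverse one-parameter subgroup handles $U^-$.
\end{proof}

\subsection{Richardson varieties inside a Springer fiber}

The condition in Lemma~\ref{le:minimal} is the one that appears in Lusztig's cell decomposition \cite{Lus21}. The next proposition can be extracted from his work, and in type $A$ it appears in \cite{KP25}. The proof below does not use total positivity.

\begin{prop}\label{pr:contain}
We have $X_v^w\subseteq\mc B_J$ if and only if $[v,w]$ is $J$-minimal.
\end{prop}
\begin{proof}
A point $xB$ lies in $\mc B_J$ if and only if $x^{-1}\alpha_s>0$ for all $s\in J$, that is, $x\in\JW$. This gives the forward implication.

For the converse, fix $s\in S$ and let $U_s$ be the root subgroup of $\alpha_s$. By Lemma~\ref{le:minimal} it suffices to prove the following claim.
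\[
\text{If $v\le w$ and $sv\not\le w$, then $U_s$ fixes $X_v^w$ pointwise.}
\]
We induct on $\ell(w)$, the case $w=\id$ being clear. Choose $r\in S$ with $wr<w$, and write $\{v,vr\}=\{v_1,v_2\}$ with $v_1<v_2$. By \eqref{eq:lifting} we have $v_1\le wr$ and $v_2\le w$, while neither $sv_1$ nor $sv_2$ is below $w$. There are two consequences. First, $U_s$ fixes $X_{v_1}^{wr}$ pointwise by induction. Second, $sv_2>v_2$, so $X_{v_2}$ is stable under $U_s$.

Let $\pi:G/B\to G/P_r$ be the $\mathbb P^1$-bundle associated with $r$. Take a point $p$ in the dense subset $\mathring X^w\cap\mathring X_v$ of $X_v^w$, and let $\Lambda$ be the fiber of $\pi$ through $p$. The line $\Lambda$ contains exactly one point $p_1$ of $X^{wr}$ and exactly one point $p_2$ of $X_{v_2}$, and it is contained in $X_{v_1}$. Thus $p_1\in X^{wr}_{v_1}$ is fixed by $U_s$. It follows that $U_s$ preserves $\Lambda$, and hence fixes the point $p_2=\Lambda\cap X_{v_2}$.

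If $v=v_2$, then $p=p_2$ and we are done. Suppose $v=v_1$. If $p_1\ne p_2$, then the unipotent group $U_s$ has two fixed points on $\Lambda$, so it fixes $p$. The points $p$ with $p_1=p_2$ lie in $\pi^{-1}\pi(X^{wr}\cap X_{vr})$, which is empty or has dimension at most $\ell(w)-\ell(v)-1$. So $U_s$ fixes a dense subset of $X_v^w$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
All components of $\mc B_J$ have dimension $d_J$. By Proposition~\ref{pr:contain}, the variety $X_v^w$ is therefore a component if and only if $[v,w]$ is $J$-minimal of length $d_J$.

If the orbit of $e$ is not special, then $d_J>a_J$ by Lemma~\ref{le:ad}, and no such interval exists by Theorem~\ref{th:intervals}(1). If it is special, then $d_J=a_J$, and the assertions are parts (2) and (3) of Theorem~\ref{th:intervals}.
\end{proof}

\begin{eg}
Let $G=\mathrm{Sp}_4$ with $\alpha_1$ short. For $J=\{s_1\}$ the element $e$ is subregular, and $\mc B_J$ is a chain of three lines. These are the Richardson varieties of the three covers in Example~\ref{eg:chain}. For $J=\{s_2\}$ the combinatorics of $\JW$ is the same, but $e$ lies in the minimal orbit, which is not special. Here $d_J=2$ and $a_J=1$, and there is no Richardson component.
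\end{eg}

\begin{rem}
The position of $e$ relative to $B$ matters. If $e_\theta$ is a highest root vector, then $B$ preserves the line $\CC e_\theta$. So every component of the Springer fiber of $e_\theta$ is a Schubert variety, whether or not the minimal orbit is special.
\end{rem}

\subsection{Existence and total positivity}

\begin{prop}\label{pr:exist}
If $e$ lies in a Richardson orbit, then $\mc B_J$ has a Richardson component.
\end{prop}
\begin{proof}
Suppose $G\cdot e$ is the Richardson orbit of the standard parabolic subgroup $P_K$. The variety of pairs consisting of a conjugate of $P_K$ and an element of its nilradical has the same dimension as $G\cdot e$, and it maps onto the closure of this orbit. So the set of conjugates $Q$ of $P_K$ whose nilradical contains $e$ is finite and nonempty. The connected group $Z$ fixes each of them.

For one such $Q$, the Borel subgroups of $Q$ form a $Z$-stable fiber $Y$ of $G/B\to G/P_K$, and $Y\subseteq\mc B_J$. The projective variety $Y$ has a $Z$-fixed point, which is a $T$-fixed point by Lemma~\ref{le:cells}. Hence $Y=yP_K/B$ for some $y$ that is shortest in $yW_K$, and so $Y=X_y^{yw_K}$. Its dimension is $\ell(w_K)$, which equals $d_J$ by \eqref{eq:dim}.
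\end{proof}

Let $u$ be a product of elements $\exp(c\,e_s)$ with $c>0$ and $s\in J$, in which every $s\in J$ occurs. Let $\mc B_u^{\ge0}$ be the set of totally nonnegative flags fixed by $u$, for a pinning that includes the $e_s$. Lusztig \cite{Lus21} showed that $\mc B_u^{\ge0}$ is a disjoint union of cells indexed by the pairs $v\le w$ with $sv\not\le w$ for all $s\in J$; see also \cite{BH24}. The cell of $(v,w)$ is the totally positive part of $X_v^w$ and has dimension $\ell(w)-\ell(v)$. Our results translate as follows.

\begin{cor}
We have $\dim\mc B_u^{\ge0}\le\af(w_J\wo)$, and the cells of this dimension are indexed by the $w\in\mc C_J$ that satisfy \eqref{eq:criterion}. The equality $\dim\mc B_u^{\ge0}=d_J$ holds if $e_J$ lies in a Richardson orbit, and fails if the orbit of $e_J$ is not special.
\end{cor}

\section{The geometry of Richardson components}\label{sec:geometry}

Throughout this section $X=X_v^w$ is a Richardson component of $\mc B_J$.

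\subsection{Smoothness}

As in the type $A$ proofs \cite[\S9]{KP25} and \cite[\S5.3]{ST25}, we reduce to the two extreme fixed points.

\begin{fact}\label{fact:ends}
A Richardson variety $X_v^w$ is smooth if it is smooth at $vB$ and at $wB$.
\end{fact}
\begin{proof}
By \cite[Corollary 2.10]{BC12}, or by \cite{KWY13}, the singular locus of $X_v^w$ is
\[
(\Sing X^w\cap X_v)\cup(X^w\cap\Sing X_v).
\]
The set $\Sing X^w$ is a union of Schubert varieties, so if it meets $X_v$ then it contains $vB$. Likewise, if $\Sing X_v$ meets $X^w$ then it contains $wB$.
\end{proof}

Studying Springer fibers through their intersections with parabolic orbits goes back to Spaltenstein \cite{Spa82} and De Concini--Lusztig--Procesi \cite{DLP88}. We need only an estimate on tangent spaces.

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
The vector field on $G/B$ induced by $e$ vanishes on $X$. At a point $xB\in X$, the tangent space to its zero scheme is $(\mf g/\mf b_x)^e$. Hence $T_{xB}X\subseteq(\mf g/\mf b_x)^e$.

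The set $X\cap\mathring X^w$ is an open neighborhood of $wB$ in $X$, and by Lemma~\ref{le:cells} it lies in the orbit $UwB/B$. Therefore
\[
T_{wB}X\subseteq\bigl(\mf u/(\mf u\cap\mf b_w)\bigr)^e .
\]
The dimension of the right side is the number of Jordan blocks of $\ad e$ on a quotient of $\mf u$. A nilpotent operator has at most as many Jordan blocks on a quotient as on the whole space, because the number of blocks is the dimension of the cokernel. So \eqref{eq:dim} gives
\[
\dim T_{wB}X\le\dim\mf u^e=d_J=\dim X,
\]
and $X$ is smooth at $wB$.

Similarly, $X\cap\mathring X_v$ is an open neighborhood of $vB$ in $X$ that lies in $U^-vB/B$. The same argument gives $\dim T_{vB}X\le\dim(\mf u^-)^e=d_J$. We conclude by Fact~\ref{fact:ends}.
\end{proof}

\subsection{Homology classes}

Fix $\eta$ in the Lie algebra of $Z$ such that $\beta(\eta)\neq0$ for every root $\beta$ of $\mf u$. Define the nonzero scalar
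\[
\Delta_J(\eta)=\det\bigl(\ad\eta\,|\,\mf u^e\bigr).
\]
The product of the tangent weights of $X$ depends on the fixed point, but its value at $\eta$ does so only through a sign.

\begin{lem}\label{le:weights}
For $x\in[v,w]$, the determinant of $\eta$ on $T_{xB}X$ is $(-1)^{\ell(w)-\ell(x)}\Delta_J(\eta)$.
\end{lem}
\begin{proof}
Put $M=T_{xB}X$. We use subscripts for $Z$-weight spaces, and we call a character of $Z$ \emph{positive} if it occurs in $\mf u$. Since $X$ is smooth and has finitely many $Z$-fixed points, $M_0=0$. We first show that
\begin{equation}\label{eq:pairs}
\dim M_\chi+\dim M_{-\chi}=\dim\mf g^e_\chi\qquad\text{for all positive }\chi .
\end{equation}

Let $A\subseteq\mf g$ be the preimage of $M\subseteq\mf g/\mf b_x$. Let $\kappa$ be the Killing form, and set $\omega(y,y')=\kappa(e,[y,y'])$. The map $g\mapsto\Ad(g^{-1})e$ sends the smooth variety $\{g\in G\mid gB\in X\}$ into the intersection of $G\cdot e$ with the nilradical of $\mf b$. This intersection is Lagrangian for the Kirillov--Kostant form \cite[Theorem 3.3.7]{CG97}, so the pullback of the form vanishes. Evaluating the pullback at a representative of $x$ shows that $\omega$ vanishes on $A\times A$.

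On $\mf g_\chi\times\mf g_{-\chi}$ the form $\omega$ has rank $\dim\mf g_\chi-\dim\mf g^e_\chi$. Hence
\[
\dim A_\chi+\dim A_{-\chi}\le\dim\mf g_\chi+\dim\mf g^e_\chi .
\]
Exactly one root in each pair $\pm\beta$ is a root of $\mf b_x$, so $\dim(\mf b_x)_\chi+\dim(\mf b_x)_{-\chi}=\dim\mf g_\chi$. Subtracting, we find that the left side of \eqref{eq:pairs} is at most the right side. Summed over all positive $\chi$, the two sides are $\dim M$ and $\dim\mf u^e$, which both equal $d_J$. This proves \eqref{eq:pairs}.

It follows that the determinant of $\eta$ on $M$ is $(-1)^k\Delta_J(\eta)$, where $k$ is the number of $T$-weights of $M$ that are negative roots. By the Bia\l ynicki-Birula theorem, $k$ is the dimension of $X\cap\mathring X_x=X^w\cap\mathring X_x$, which is $\ell(w)-\ell(x)$.
\end{proof}

For $y,x\in W$, let $\xi^y(x)$ be the restriction to $xB$ of the $T$-equivariant class of $X_y$. This is a polynomial function on $\mf t$, given by a sum over reduced subwords \cite{Bil99}. Define a linear map $\Psi:\mc N\to H_{2d_J}(G/B;\CC)$ by setting $t=-1$ and
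\[
\Psi(N_x)=\frac1{\Delta_J(\eta)}\sum_{\ell(y)=d_J}\xi^y(x)(\eta)\,[X^y].
\]

\begin{thm}\label{th:class}
For every Richardson component $X_v^w$ of $\mc B_J$ we have $[X_v^w]=\Psi(\uN_w)$. Explicitly, for $\ell(y)=d_J$ the coefficient of $[X^y]$ in $[X_v^w]$ is
\[
c^w_{y,v}=\frac1{\Delta_J(\eta)}\sum_{x\in[v,w]}(-1)^{\ell(w)-\ell(x)}\,\xi^y(x)(\eta).
\]
\end{thm}
\begin{proof}
The coefficient is the integral of $[X_y]$ over the smooth variety $X_v^w$. Apply the localization formula and evaluate at $\eta$. By Lemma~\ref{le:weights} no denominator vanishes, and the result is the displayed sum. The interval $[v,w]$ is $J$-minimal of length $d_J=a_J$, so Corollary~\ref{co:KL} identifies this sum with the coefficient of $[X^y]$ in $\Psi(\uN_w)$.
\end{proof}

Localization was used by Graham--Zierau \cite{GZ11} to compute the classes of their type $A$ components.

\begin{eg}
Take $G=\mathrm{Sp}_4$ and $J=\{s_1\}$ with $\alpha_1$ short, and normalize $\eta$ by $\alpha_2(\eta)=1$. Then $\Delta_J(\eta)=1$. Along the chain $\id<s_2<s_2s_1<s_2s_1s_2$, the values of $\xi^{s_1}$ at $\eta$ are $0,0,1,1$, and those of $\xi^{s_2}$ are $0,1,1,2$. Taking consecutive differences, the three components have classes $[X^{s_2}]$, $[X^{s_1}]$ and $[X^{s_2}]$.
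\end{eg}

\section{Examples and remaining questions}\label{sec:misc}

We first carry out the classification for the minimal orbit in the simply laced types. Assume that $G$ is simple and simply laced, with Coxeter number $h$. Let $\dist$ denote distance in the Dynkin diagram, and put $r^*=\wo r\wo$ for $r\in S$.

\begin{prop}
For $J=\{s\}$, the Richardson components of $\mc B_J$ are in bijection with the $r\in S$ such that
\[
\dist(s,r)+\dist(s,r^*)=h-2 .
\]
\end{prop}
\begin{proof}
The minimal orbit is special of dimension $2h-2$, so $a_J=d_J=\ell(\wo)-h+1$. For $r\in S$, let $x_r=s\cdots r$ be the product of the simple reflections along the path from $s$ to $r$ in the Dynkin diagram. These elements form the right cell of $s$ \cite[\S3]{Lus83}. Hence $\mc C_J=\{x_r\wo\mid r\in S\}$, and
\[
\ell(x_r\wo)=\ell(\wo)-\dist(s,r)-1.
\]
The only right ascent of $x_r\wo$ is $r^*$.

For $q\in S$, the coefficient of $C_w$ in $C_wC_q$ is $t+t^{-1}$ if $wq<w$, in which case there are no other terms, and it is $0$ otherwise. Since $C_qH_{\wo}=H_{\wo}C_{q^*}$, Fact~\ref{fact:star} shows that $q$ is a right descent of $w$ if and only if $q^*$ is a right descent of $w^\star$. So $(x_r\wo)^\star=x_{r^*}\wo$. Substituting into \eqref{eq:criterion} gives the stated condition.
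\end{proof}

In type $A_n$ this gives $n$ Richardson components when $s$ is an end node, and two otherwise. In type $D_n$ with $n\ge4$ we have $h-2=2n-4$, and the diagram has diameter $n-2$. So there is a Richardson component exactly when $s$ is a leaf, even though the minimal orbit is not a Richardson orbit. In types $E_6$, $E_7$ and $E_8$ the diameter is less than $(h-2)/2$, so there is never a Richardson component, even though the minimal orbit is special. The case of $D_n$ also shows that existence depends on $J$, and not only on the orbit of $e_J$.

\begin{eg}
Let $G$ be of type $E_6$ and let $J$ be of type $D_5$, so that $d_J=2$. The Bruhat order on $\JW$ is the lattice of the $27$ order ideals in a poset with $16$ elements \cite{Pro84}. A subinterval of this lattice of length two is $J$-minimal if and only if it has four elements, that is, if and only if it removes two maximal elements from an ideal.

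Removing three maximal elements from an ideal would correspond to three commuting right descents. This would give a $J$-minimal interval of length three, which Proposition~\ref{pr:contain} rules out. One ideal is empty and $16$ are principal, so the remaining $10$ have exactly two maximal elements. Hence $\mc B_J$ has exactly $10$ Richardson components.
\end{eg}

Theorem~\ref{th:main} decides the existence of a Richardson component for each given $J$, but we do not have a closed description in terms of orbits.

\begin{prob}
Determine the special orbits that contain some $e_J$ for which $\mc B_J$ has a Richardson component. When there is none, determine the largest length of a $J$-minimal interval.
\end{prob}

In type $A$ the solutions of \eqref{eq:criterion} are counted by products of binomial coefficients when $J$ comes from a partition \cite{KP25}, and their Schubert coefficients have positive rules \cite{ST25}.

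\begin{prob}
In types $B$, $C$ and $D$, describe the solutions of \eqref{eq:criterion} by domino tableaux, count them, and remove the signs from Theorem~\ref{th:class}.
\end{prob}

\end{document}
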